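\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{satz}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\cO{\mathcal O}
\newcommand\Gl{\mathrm{Gl}}
\newcommand\OO{\mathrm O}
\newcommand\SO{\mathrm{SO}}
\newcommand\fI{\mathfrak{Ind}}
\newcommand\tm{{\tilde\mu}}
\newcommand\Tst{T^{w_P,\mathrm{st}}}
\newcommand\iso{\stackrel{\sim}{\longrightarrow}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\diag{diag}

\title{Intertwining Operators for $\Gl_N$ over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The essentially tempered cohomological Harish-Chandra modules $\D_\mu$ of
$\Gl_n(\R)$ have natural models over $\Q$, and so do the modules induced from
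them. The standard intertwining operator between two such induced modules is an
integral, and one wants to know what it does to the rational structures. For a
maximal parabolic subgroup of type $(n,n')$ and a balanced Kostant
representative, the answer is the main theorem of Harder's paper
\cite[Thm.~4.1]{Ha}: the operator is holomorphic at the point of evaluation, and
its value there is $\pi^{nn'/2}$ times an isomorphism over $\Q$. This is the
archimedean input for the results of Harder and Raghuram \cite{HR} on ratios of
critical values of Rankin--Selberg $L$-functions.

The proof in \cite{Ha} embeds the induced module into a principal series and
factors the operator into $nn'$ operators of rank one. Some of the factors may
have poles, so holomorphy and invertibility have to come from another source.
They are obtained from Speh's irreducibility results and from \cite{HR}, where
Shahidi's theory of local factors is used. Rationality is then read off on a
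minimal $K$-type of multiplicity one. The recent analogue for complex groups by
Raghuram and Zou \cite{RZ} also combines a rank one factorization with an
irreducibility theorem.

We give a proof which needs only one classical beta integral and the description
of the discrete series of $\Gl_2(\R)$. It uses no irreducibility theorem, no local
factors and no minimal $K$-types. The point is that a discrete series module lies
in \emph{two} principal series, which differ by the sign character, and that the
two copies are isomorphic over $\Q$. Consider the operator for $\Gl_3$ which moves
a character past a discrete series module. Under a suitable inequality, its
factorization in one of the principal series has no pole, and in the other one the
factorization of its inverse has no pole. Hence it is $\pi$ times a rational
isomorphism. The balanced condition says that the operator for $\Gl_N$ can be built
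from $nn'/2$ such moves.

Section \ref{sec:modules} fixes the rational structures and the formal rules for
the integral. Section \ref{sec:small} treats $\Gl_2$ and $\Gl_3$, and the last
section deduces Harder's theorem (Theorem \ref{main}). His hypothesis that the
weight lies in the negative chamber is not needed.

Several ingredients are borrowed. The rational structures and the parity
distinction for the rank one operators are those of \cite{Ha}, and the invariance
of the discrete series under the sign twist is classical. Reduction to small rank
through embeddings of the inducing data is familiar from M\oe glin and Waldspurger
\cite[Part I]{MW}. The closest method we know is that of Luo \cite[\S3]{Luo} for
$p$-adic groups. He also breaks up the shorter of two segments, and he excludes
poles by comparing the factorizations attached to different embeddings. Our
Proposition \ref{nested} is a form of one implication in the combinatorial lemma of
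\cite{HR}, proved there by Weselmann. Counting inversions in pairs, as we do, also
appears in \cite{HJ}, where it is credited to Saper. What we add is the use of the
two sign embeddings in Proposition \ref{three}, which yields holomorphy,
invertibility and rationality together.

\section{Harish-Chandra modules over $\Q$}\label{sec:modules}

\subsection{The setup}

Put $G_n=\Gl_n(\R)$ and $K_n=\OO(n)$. Let $A_n$ be the affine algebra of the
$\Q$-group $\OO(n)$. It consists of the functions on $K_n$ which are polynomials
in the matrix entries with rational coefficients, and $A_n\otimes\C$ is the space
of all $K_n$-finite functions.

Let $N=n+n'$. For Hilbert space representations $V$ of $G_n$ and $W$ of $G_{n'}$
we write $V\times W$ for the normalized induced representation of $G_N$. Its
vectors are functions with values in the Hilbert tensor product of $V$ and $W$
which satisfy
\[
 f\Bigl(\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}g\Bigr)
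 =|\det g_1|^{n'/2}\,|\det g_2|^{-n/2}\,(g_1\otimes g_2)f(g).
\]
For $a\in\Z$ we have the two characters of $G_1$
\[
 \chi_a^+(t)=t^a,\qquad \chi_a^-(t)=t^a\sgn(t).
\]
Restriction to $K_n$ makes a principal series
$\chi_{a_1}^{\epsilon_1}\times\dots\times\chi_{a_n}^{\epsilon_n}$ into a closed
subspace of $L^2(K_n)$. By a \emph{module} for $G_n$ we mean a closed invariant
subspace $V$ of such a principal series for which
\[
 V_\Q:=V\cap A_n
\]
spans the space $V_\C$ of $K_n$-finite vectors. Every $K_n$-type has finite
multiplicity in $V$. An \emph{embedding} of modules is a bounded injective
$G_n$-map $j:V\to V'$ with $j(V_\Q)\subset V'_\Q$. Twisting by $|\det|^z$,
$z\in\C$, does not change the restriction to $K_n$, so we use the same spaces
$V_\Q$ and $V_\C$ for all the twists $V|\det|^z$.

If $V$ and $W$ are modules, then by induction in stages $V\times W$ is a module,
and
\begin{equation}\label{ind}
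 (V\times W)_\Q=(V_\Q\otimes W_\Q\otimes A_N)^{\OO(n)\times\OO(n')}.
\end{equation}
Indeed, the complexification of the right hand side is the space of $K_N$-finite
vectors. A vector valued function $f$ and its scalar counterpart $\phi$ in the
principal series are related by $f(k)(l)=\phi(lk)$ for $k\in K_N$ and
$l\in K_n\times K_{n'}$, so one is rational if and only if the other is. Formula
(\ref{ind}) is the rational structure on induced modules defined in
\cite[4.1]{Ha}. In terms of scalar functions the product $\times$ is associative.

Let $\cO\subset\Q(z)$ be the ring generated over $\Q[z]$ by the elements
$1/(z+k)$ with $k\in\Z$, $k\neq0$. Consider a family of $K_n$-linear maps
$S(z):V_\C\to V'_\C$, given for $\Re(z)\gg0$. We call it \emph{regular} if it
comes from an $\cO$-linear map
\[
 V_\Q\otimes\cO\longrightarrow V'_\Q\otimes\cO.
\]
A regular family extends meromorphically to $\C$, it is holomorphic at $z=0$, and
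$S(0)$ is defined over $\Q$. Composites of regular families are regular.

Given such maps $S$ on $V_\C$ and $S'$ on $W_\C$, we define $S\times S'$ by
applying $S\otimes S'$ to the values of a function on $K_N$. If $S$ and $S'$ are
injective, so is $S\times S'$. If they are regular, so is $S\times S'$, by
(\ref{ind}).

\subsection{The intertwining integral}

For a real $n'\times n$ matrix $X$ put
$s(X)=\begin{pmatrix}0&1_n\\1_{n'}&X\end{pmatrix}$. The standard operator is
defined on $K_N$-finite vectors by
\begin{equation}\label{int}
 \begin{gathered}
 T_{V,W}(z):V|\det|^z\times W\longrightarrow W\times V|\det|^z,\\
 (T_{V,W}(z)f)(g)=\int f(s(X)g)\,dX .
 \end{gathered}
\end{equation}
Here $dX$ is the Lebesgue measure in the matrix entries, and the two tensor
factors are exchanged.

We recall why this converges. We have
\[
 s(X)\in\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}K_N,\qquad
 g_1=(1+{}^tXX)^{-1/2},\quad g_2=(1+X\,{}^tX)^{1/2},
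\]
and $\det g_1\le(1+\|X\|^2)^{-1/2}$. The action of $g_i$ in a principal series
increases the supremum norm at most by a polynomial in $\|g_i\|$ and
$\|g_i^{-1}\|$. So for $\Re(z)\ge0$ the supremum of $|f(s(X)g)|$ on
$K_n\times K_{n'}$ is $O((1+\|X\|)^{C-\Re(z)})$, where $C$ depends only on $V$ and
$W$. For $\Re(z)\gg0$ the integral therefore converges absolutely, both in this
norm and in the Hilbert norm. In particular (\ref{int}) also holds for the scalar
functions $\phi$.

We need the usual formal rules, for $\Re(z)\gg0$. Bounded maps commute with the
integral, so for embeddings $j:V\to V'$ and $j':W\to W'$ we have
\begin{equation}\label{nat}
 (j'\times j)\circ T_{V,W}=T_{V',W'}\circ(j\times j').
\end{equation}
Furthermore
\begin{equation}\label{mult}
 \begin{aligned}
 T_{V_1\times V_2,W}&=(T_{V_1,W}\times1)\circ(1\times T_{V_2,W}),\\
 T_{V,W_1\times W_2}&=(1\times T_{V,W_2})\circ(T_{V,W_1}\times1).
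 \end{aligned}
\end{equation}
To see this, note that $T\times1$ and $1\times T$ act on a scalar function by
integrating $\phi(\diag(s(X),1)g)$ and $\phi(\diag(1,s(X))g)$ respectively. Now
(\ref{mult}) follows from Fubini's theorem and the identities
\begin{align*}
 \diag(1,s(X_2))\,\diag(s(X_1),1)&=s\bigl(X_1\ \ X_2\bigr),\\
 \diag(s(X_1),1)\,\diag(1,s(X_2))&=s\begin{pmatrix}X_1\\X_2\end{pmatrix}.
\end{align*}

\subsection{Good pairs}

For modules $V$ of $G_n$ and $W$ of $G_{n'}$ put
\[
 \tilde T_{V,W}(z)=\pi^{-nn'/2}\,T_{V,W}(z).
\]
We call the ordered pair $(V,W)$ \emph{good} if $\tilde T_{V,W}$ is regular and
$\tilde T_{V,W}(0)$ is injective.

\begin{prop}\label{formal}
i) Suppose that $V$ embeds into $V'$ and $W$ embeds into $W'$. If
$\tilde T_{V',W'}$ is regular, so is $\tilde T_{V,W}$. If $(V',W')$ is good, so is
$(V,W)$.

ii) If all the pairs $(V_i,W_j)$ are good, then
$(V_1\times\dots\times V_r,\,W_1\times\dots\times W_{r'})$ is good.
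\end{prop}

\begin{proof}
The exponent $nn'/2$ is additive in $n$ and in $n'$, so (\ref{nat}) and
(\ref{mult}) hold for $\tilde T$. The map $j'\times j$ in (\ref{nat}) is
injective, defined over $\Q$ and independent of $z$. Applying a $\Q$-linear left
inverse gives the first assertion of i), and evaluating (\ref{nat}) at $z=0$ gives
the second. Part ii) follows from (\ref{mult}) by induction on $r+r'$.
\end{proof}

\section{Two special cases}\label{sec:small}

\subsection{The discrete series of $\Gl_2$}

Consider $\chi_a^\epsilon\times\chi_b^\eta$ and put $m=a-b$. A function in this
module is determined by its restriction to $\SO(2)$. The $K_2$-finite vectors have
the basis
\[
 \Phi_\nu(k_\theta)=e^{i\nu\theta},\qquad
 k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\]
where $\nu$ runs over the integers with
\begin{equation}\label{parity}
 (-1)^{m+\nu}=\epsilon\eta .
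\end{equation}
The rational structure is the $\Q$-span of the corresponding functions
$\cos\nu\theta$ and $\sin\nu\theta$.

Now let $a>b$ and $\eta=-\epsilon$. The Lie algebra elements
$P_\pm=\left(\begin{smallmatrix}1&\pm i\\ \pm i&-1\end{smallmatrix}\right)$ act by
$P_\pm\Phi_\nu=(m+1\pm\nu)\Phi_{\nu\pm2}$. This gives the familiar description of
the discrete series (see \cite[Ch.~II, \S5]{Kn}). The closed span $D_>$ of the
$\Phi_\nu$ with $\nu\ge m+1$ and the closed span $D_<$ of those with
$\nu\le-m-1$ are invariant under the matrices of positive determinant. They are
exchanged by $\diag(-1,1)$. So we get two modules
\[
 D^\epsilon(a,b)=D_>\oplus D_<\ \subset\ \chi_a^\epsilon\times\chi_b^{-\epsilon},
 \qquad\epsilon=\pm .
\]

\begin{prop}\label{hilbert}
The map $J:\Phi_\nu\mapsto-i\sgn(\nu)\Phi_\nu$ is an isomorphism
$D^\epsilon(a,b)\iso D^{-\epsilon}(a,b)$ which identifies the rational structures.
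Hence each of these modules embeds into both $\chi_a^+\times\chi_b^-$ and
$\chi_a^-\times\chi_b^+$.
\end{prop}

\begin{proof}
Let $H$ act by $-i$ on $D_>$ and by $i$ on $D_<$. Then
$Hg=\sgn(\det g)\,gH$ for $g\in G_2$. Multiplication by the function $\sgn\det$
maps $D^\epsilon(a,b)$ onto $D^{-\epsilon}(a,b)$, sends $\Phi_\nu$ to $\Phi_\nu$,
and obeys the same commutation rule. The composite $J$ is therefore a
$G_2$-equivariant isometry. For $\nu>0$ it sends $\cos\nu\theta$ to
$\sin\nu\theta$ and $\sin\nu\theta$ to $-\cos\nu\theta$.
\end{proof}

\subsection{The intertwining operator for $\Gl_2$}

Only one transcendental function will occur, namely
\[
 h(z)=\frac{\Gamma(\frac{1+z}2)}{\sqrt\pi\;\Gamma(1+\frac z2)} .
\]

\begin{prop}\label{two}
The operator $T=T_{\chi_a^\epsilon,\chi_b^\eta}(z)$ has the following form.
\begin{enumerate}
\item[(A)] If $\epsilon\ne\eta$, then $T=\pi h(z)R(z)$, where $R$ and $zR^{-1}$
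are regular.
\item[(B)] If $\epsilon=\eta$ and $a>b$, then $T=h(z)^{-1}R(z)$, where $R$ and
$R^{-1}$ are regular.
\item[(C)] If $\epsilon=\eta$ and $a\le b$, then $T=z^{-1}h(z)^{-1}R(z)$, where
$R$ and $R^{-1}$ are regular.
\end{enumerate}
\end{prop}

\begin{proof}
Since $T$ commutes with $\SO(2)$, we have $T\Phi_\nu=c_\nu(z)\Phi_\nu$ with
$c_\nu(z)=\int\Phi_\nu(s(x))\,dx$. For $0<\theta<\pi$ we have
\[
 s(\cot\theta)=\begin{pmatrix}-\sin\theta&\cos\theta\\0&1/\sin\theta\end{pmatrix}
 k_{-\theta}.
\]
Substituting $x=\cot\theta$ leads to Cauchy's beta integral \cite[5.12.6]{NIST}:
\begin{equation}\label{beta}
 \chi_a^\epsilon(-1)\,c_\nu(z)
 =\int_0^\pi(\sin\theta)^{m+z-1}e^{-i\nu\theta}\,d\theta
 =i^{-\nu}\,\frac{\pi\,2^{1-m-z}\,\Gamma(m+z)}
 {\Gamma(p+\frac z2)\,\Gamma(q+\frac z2)},
\end{equation}
where $\Re(m+z)>0$, $p=\frac{m+1+\nu}2$ and $q=\frac{m+1-\nu}2$.

The map $\Phi_\nu\mapsto i^{-\nu}\Phi_\nu$ is translation by the rational point
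$k_{-\pi/2}$, so it is an isomorphism over $\Q$. A map
$\Phi_\nu\mapsto r_\nu\Phi_\nu$ with $r_\nu=r_{-\nu}\in\cO$ multiplies
$\cos\nu\theta$ and $\sin\nu\theta$ by $r_\nu$, so it is defined over $\cO$. The
fraction in (\ref{beta}) is even in $\nu$. Thus it suffices to determine this
fraction up to a unit of $\cO$.

We use $\Gamma(t+1)=t\Gamma(t)$. Up to a unit, $\Gamma(m+z)$ is $\Gamma(1+z)$ if
$m>0$, and it is $z^{-1}\Gamma(1+z)$ if $m\le0$. Likewise, for $p\in\Z$, the
factor $\Gamma(p+\frac z2)$ is $\Gamma(1+\frac z2)$ if $p>0$, and it is
$z^{-1}\Gamma(1+\frac z2)$ if $p\le0$. For $p\in\frac12+\Z$ it is
$\Gamma(\frac{1+z}2)$. The same holds for $q$. Finally, the duplication formula
gives
\[
 \frac{\pi\,2^{-z}\,\Gamma(1+z)}{\Gamma(1+\frac z2)^2}=\pi h(z),\qquad
 \frac{\pi\,2^{-z}\,\Gamma(1+z)}{\Gamma(\frac{1+z}2)^2}=h(z)^{-1}.
\]

If $\epsilon=\eta$, then $p,q\in\frac12+\Z$ by (\ref{parity}), and we get (B) and
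(C). If $\epsilon\neq\eta$, then $p,q$ are integers with $p+q=m+1$. For $m>0$ at
most one of them is $\le0$, and for $m\le0$ at least one of them is $\le0$. In
both cases the fraction is a unit times $\pi h(z)$ or a unit times $z\,\pi h(z)$.
This is (A).
\end{proof}

\subsection{The case of $\Gl_3$}

\begin{prop}\label{three}
Let $a>c>b$ be integers, and let $D=D^\epsilon(a,b)$ and $\chi=\chi_c^\eta$ with
arbitrary signs $\epsilon,\eta$. Then $(D,\chi)$ and $(\chi,D)$ are good.
\end{prop}

\begin{proof}
By Proposition \ref{hilbert}, $D$ embeds into both of the modules
\[
 I_1=\chi_a^{\eta}\times\chi_b^{-\eta},\qquad
 I_2=\chi_a^{-\eta}\times\chi_b^{\eta}.
\]
By (\ref{mult}), each operator in the following table is a product of two
operators induced from $\Gl_2$. We list the case of Proposition \ref{two} to which
each factor belongs.
\[
 \begin{array}{l|cccc}
  &T_{I_1,\chi}&T_{I_2,\chi}&T_{\chi,I_2}&T_{\chi,I_1}\\ \hline
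  \text{exchange of $a$ and $c$}&\mathrm B&\mathrm A&\mathrm A&\mathrm C\\
  \text{exchange of $b$ and $c$}&\mathrm A&\mathrm C&\mathrm B&\mathrm A
 \end{array}
\]
In each column $h(z)$ cancels, and exactly one factor $\pi$ remains.

The first column shows that $\tilde T_{I_1,\chi}=\pi^{-1}T_{I_1,\chi}$ is regular.
Hence $\tilde T_{D,\chi}$ is regular by Proposition \ref{formal}~i). The second
column gives
$\tilde T_{I_2,\chi}=z^{-1}(R_{\mathrm A}\times1)\circ(1\times R_{\mathrm C})$,
with $R_{\mathrm A}$ as in (A) and $R_{\mathrm C}$ as in (C). This operator has
the regular inverse
\[
 S(z)=(1\times R_{\mathrm C}^{-1})\circ(zR_{\mathrm A}^{-1}\times1).
\]
For the embedding $j:D\to I_2$ we get from (\ref{nat})
\[
 S(z)\circ(1\times j)\circ\tilde T_{D,\chi}(z)=j\times1 .
\]
All the factors are regular, so we may put $z=0$. Since $j\times1$ is injective,
so is $\tilde T_{D,\chi}(0)$. Thus $(D,\chi)$ is good.

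For $(\chi,D)$ the two embeddings change roles. By the third column
$\tilde T_{\chi,I_2}$ is regular, and hence so is $\tilde T_{\chi,D}$. By the
fourth column $\tilde T_{\chi,I_1}$ has a regular inverse, and the injectivity of
$\tilde T_{\chi,D}(0)$ follows as before.
\end{proof}

\section{Induced modules for $\Gl_N$}

\subsection{The rational version of $\D_\mu$}

Let $x=(x_1>\dots>x_n)$ be a sequence of integers, and put $i^*=n+1-i$. A
\emph{module of type $x$} is a product, in any order and with any signs, of the
\emph{blocks}
\[
 D^\pm(x_i,x_{i^*})\quad(i<i^*),\qquad\qquad \chi^\pm_{x_i}\quad(i=i^*).
\]
The character is present only if $n$ is odd. To the $i$-th block we attach the
interval $[x_{i^*},x_i]$.

Let $\mu$ be a dominant integral weight of $\Gl_n$ which is essentially self dual,
i.e.\ the sum of its $i$-th and $i^*$-th coordinates does not depend on $i$. Let
$\rho_n$ be the half sum of the positive roots. The module $\D_\mu$ of
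\cite[4.2--4.4]{Ha} is induced from discrete series modules, and one character if
$n$ is odd, on a Levi subgroup $\Gl_2\times\dots\times\Gl_2\,(\times\Gl_1)$. We
normalize its central character as in \cite[2.3]{Ha}, so that its infinitesimal
character is $-(\mu+\rho_n)$. In our notation the definition reads as follows:
\begin{quote}
$\D_\mu|\det|^{(n-1)/2}$ is the Harish-Chandra module of a module of type $x$,
where $x$ consists of the coordinates of $\frac{n-1}2-(\mu+\rho_n)$ in decreasing
order.
\end{quote}
The rational structures agree as well. On a discrete series block, the one in
\cite[3.2]{Ha} consists of the $\Q(i)$-linear combinations of the $\Phi_\nu$ which
are fixed by the conjugation $i\mapsto-i$, $\Phi_\nu\mapsto\Phi_{-\nu}$. This is
the $\Q$-span of the $\cos\nu\theta$ and $\sin\nu\theta$. It is carried to induced
modules by (\ref{ind}). Working with $\SO(n)$ instead of $\OO(n)$ makes no
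difference, because a function in a principal series is recovered from its
restriction to $\SO(n)$ by left translation with the rational point
$\diag(-1,1,\dots,1)$.

\subsection{Balanced Kostant representatives}

Let $G=\Gl_N$ and $\rho=\rho_N$. Let $P$ and $Q$ be the standard parabolic
subgroups with Levi subgroups $\Gl_n\times\Gl_{n'}$ and $\Gl_{n'}\times\Gl_n$.
Their unipotent radicals have dimension $d_U=nn'$. Let $\lambda$ be a dominant
integral weight and let $w\in W^P$ be a Kostant representative. This means that
the first $n$ coordinates of $w(\lambda+\rho)$ decrease, and so do the last $n'$.
We write
\[
 \tm=w(\lambda+\rho)-\rho=(\mu_1,\mu_2)
\]
with dominant weights $\mu_1$ of $\Gl_n$ and $\mu_2$ of $\Gl_{n'}$, and we assume:
\begin{enumerate}
\item[a)] $w$ is balanced, i.e.\ $l(w)=d_U/2$;
\item[b)] $\mu_1$ and $\mu_2$ are essentially self dual.
\end{enumerate}
The coordinates of $\frac{N-1}2-w(\lambda+\rho)$ are distinct integers. After
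reordering, let $x_1>\dots>x_n$ be the first $n$ of them and $y_1>\dots>y_{n'}$
the last $n'$. We put $i^*=n+1-i$ and $j^*=n'+1-j$.

\begin{prop}\label{nested}
For all $i\le i^*$ and $j\le j^*$, one of the intervals $[x_{i^*},x_i]$ and
$[y_{j^*},y_j]$ lies in the interior of the other.
\end{prop}

\begin{proof}
The $nn'$ differences $d_{ij}=x_i-y_j$ are nonzero, and $l(w)$ is the number of
positive ones. By a), exactly half of them are positive. By b), the sum
$t=d_{ij}+d_{i^*j^*}$ does not depend on $(i,j)$. If $t\ge0$, the involution
$(i,j)\mapsto(i^*,j^*)$ maps the set where $d_{ij}<0$ into the set where
$d_{ij}>0$. If $t\le0$, it maps the second set into the first. The two sets have
the same size, so in either case they are exchanged. Hence $x_i-y_j$ and
$x_{i^*}-y_{j^*}$ have opposite signs, which is the assertion.
\end{proof}

\subsection{The rationality of the intertwining operator}

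Let $w'\in W^Q$ be the element for which $w'(\lambda+\rho)$ is $w(\lambda+\rho)$
with its two groups of coordinates exchanged. Then
\[
 \tm'=w'(\lambda+\rho)-\rho=(\mu_2-n\det,\ \mu_1+n'\det),
\]
and the modules on the two Levi subgroups are
\[
 \D_\tm=\D_{\mu_1}\otimes\D_{\mu_2},\qquad
 \D_{\tm'}=\D_{\mu_2}{\det}^{n}\otimes\D_{\mu_1}{\det}^{-n'}.
\]
Let $\fI$ denote unnormalized induction, and let $\gamma_n,\gamma_{n'}$ be the
fundamental weights attached to $P,Q$. The operator studied in \cite[4.5]{Ha} is
\[
 \Tst(z):\fI_P^G\bigl(\D_\tm\otimes|\gamma_n|^z\bigr)\longrightarrow
 \fI_Q^G\bigl(\D_{\tm'}\otimes|\gamma_{n'}|^{-z}\bigr).
\]
It sends $f$ to $g\mapsto\int f(w_Pug)\,du$. Here
$u=\left(\begin{smallmatrix}1_{n'}&X\\0&1_n\end{smallmatrix}\right)$, and the
standard pinning gives $du=dX$ and $w_P=\diag(1_n,(-1)^n1_{n'})\,s(0)$.

We translate this into the notation of Section \ref{sec:modules}. Put
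\[
 V=\D_{\mu_1}|\det|^{\frac{n-1}2},\qquad W=\D_{\mu_2}|\det|^{\frac{n'-1}2+n}.
\]
These are modules of type $x$ and $y$. Twist the source and the target of
$\Tst(z)$ by the character $|\det|^{\frac{N-1}2+\frac{nz}N}$ of $G_N$, which is
trivial on $K_N$. They become
\[
 V|\det|^z\times W\qquad\text{and}\qquad
 W(\sgn\det)^n\times V(\sgn\det)^{n'}|\det|^z .
\]
By a), $nn'$ is even. So a nontrivial sign twist can only occur on a factor of
even rank, which has only discrete series blocks. We remove it by applying $J$ to
each block. An identification of this kind is implicit in writing the target as
$\fI_Q^G\D_{\tm'}$, and every choice defined over $\Q$ leads to an equivalent
statement below. Finally, $w_Pu=\diag(1_n,(-1)^n1_{n'})\,s(X)$, and the diagonal
matrix acts on $V\otimes W$ by a sign. Therefore
\begin{equation}\label{same}
 \pi^{-d_U/2}\,\Tst(z)=\pm\,\tilde T_{V,W}(z),
\end{equation}
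and the rational structures on the two sides correspond.

\begin{satz}\label{main}
Assume a) and b).

i) The operator $\Tst(z)$ has a meromorphic continuation to $\C$ and is
holomorphic at $z=0$. More precisely, in rational bases the matrix entries of
$\pi^{-d_U/2}\,\Tst(z)$ lie in $\Q(z)$ and have poles only at nonzero integers.

ii) Its value at $z=0$ is an isomorphism, and after division by $\pi^{d_U/2}$ it
is an isomorphism of Harish-Chandra modules over $\Q$:
\[
 \frac1{\pi^{d_U/2}}\,\Tst(0):\ \fI_P^G\D_\tm\otimes\Q\ \iso\
 \fI_Q^G\D_{\tm'}\otimes\Q .
\]
\end{satz}

\begin{proof}
Let $V_i$ be a block of $V$ and $W_j$ a block of $W$. By Proposition \ref{nested},
the interval of one of them lies in the interior of the interval of the other. The
outer block is then a discrete series module $D^\pm(a,b)$. The inner block is a
character $\chi_c^\pm$ with $a>c>b$, or it embeds into a product of two such
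characters. By Propositions \ref{three} and \ref{formal}, the pair $(V_i,W_j)$ is
good. By Proposition \ref{formal}~ii), the pair $(V,W)$ is good. In view of
(\ref{same}) this proves i), and it shows that $\pi^{-d_U/2}\,\Tst(0)$ is
injective and defined over $\Q$.

Left translation by $s(0)\in K_N$ is an isomorphism of $K_N$-modules between
$(V\times W)_\C$ and $(W\times V)_\C$, and all multiplicities are finite. So the
injective $K_N$-linear map $\tilde T_{V,W}(0)$ is bijective over $\C$, and hence
over $\Q$. The operator commutes with the Lie algebra for $\Re(z)\gg0$, and the
action of the Lie algebra depends polynomially on $z$. By analytic continuation it
commutes with the Lie algebra at $z=0$. This proves ii).
\end{proof}

\subsection{Two comments}

In general the embedding has to be changed in the course of the argument. Take the
blocks $D^\pm(a,b)$ and $D^\pm(a',b')$ with $a>a'>b'>b$, and fix any of their
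embeddings from Proposition \ref{hilbert}. The characters with exponents $a'$ and
$b'$ have opposite signs, so one of them has the same sign as the character with
exponent $b$. Thus the factorization contains an operator of type (C), which has a
pole. Poles of this kind are the obstacle met in \cite{Ha}. Our proof moves the two
inner characters past $D^\pm(a,b)$ one at a time and applies $J$ in between.

Theorem \ref{main} contains \cite[Thm.~4.1]{Ha}, which has the additional
hypothesis that $\tm$ lies in the negative chamber. The exact value of the constant
by which the operator acts on cohomology is a separate question (see
\cite[4.6]{Ha} and Weselmann's chapter in \cite{HR}), and we have not treated it
here.

\end{document}
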